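\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cell}[2]{\langle #1,#2\rangle}
\newcommand{\ev}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{The Range of Rigidity of Ulam Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinman, Kuca, Schlesinger and Sheydvasser showed that, for $N\geq N_0$, the terms of the Ulam sequence $U(a,N)$ up to $CN$ are given by formulas that depend only on the class of $N$ modulo some $L$. They conjectured that $L$ and $N_0$ need not grow with $C$. We prove that $L=2^{C-2}a$ and $N_0=12CL$ always suffice, and that $N_0=12CP$ suffices whenever $a$ and the periods in the formulas divide $P$. Combined with their theorem for $U(1,n)$, this extends their interval formulas to a range of length about $n^2/12$. We then disprove their Rigidity Conjecture. For $a=4$ no choice of modulus gives a range of order larger than $N^2$, and for $a=2$ the modulus must grow linearly with $C$. The conjecture for $a=1$ remains open.
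\end{abstract}

\maketitle

\section{Introduction and Main Results:}

\subsection{Introduction}
The Ulam sequence
\begin{align*}
1, 2, 3, 4, 6, 8, 11, 13, 16, 18, 26, 28, 36, 38, 47, 48, \ldots
\end{align*}
dates from 1964 \cite{ulam}. It starts with $1$ and $2$, and a larger integer belongs to it when it is a sum of two distinct terms in exactly one way. Computation points to a positive density and to a hidden frequency, found by Steinerberger \cite{stein}. Very little has been proved: even subexponential growth was established only recently, by Kravitz \cite{krav}.

Write $U(a,N)$ for the sequence given by the same rule from the initial terms $a<N$. Hinman, Kuca, Schlesinger and Sheydvasser \cite{hkss17,hkss19} found that much more can be said when $a$ is fixed and $N$ varies. For example, if $n\geq4$ then $U(1,n)$ begins
\begin{align*}
\{1\}\cup[n,2n]\cup\{2n+2\}\cup\{4n\}\cup[4n+2,5n-1]\cup\{5n+1\}.
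\end{align*}
(All intervals in this paper are intervals of integers.) Their theorem provides such formulas on $[1,CN]$ for each fixed $C$ and all large $N$, by an argument in the hypernaturals. Sheydvasser \cite{shey} later gave an algorithm that computes the first $k$ intervals of $U(1,n)$, together with a value of $n$ from which they are valid. Gilson \cite{gilson} studied the logical complexity of these statements. We know of no earlier explicit bound on how large $N$ must be in terms of $C$. This paper gives bounds in both directions.

\subsection{Summary of Main Results:}
For integers $x,y$ and a binary word $\s=s_0\cdots s_{l-1}$, put
\begin{align*}
A(x,y,\s)=\{z\in[x,y] : s_{(z-x)\bmod l}=1\}.
\end{align*}
A \emph{piece} is an expression $A(mN+p,kN+q,\s)$ with integer coefficients and $0\leq m\leq k$. These inequalities hold whenever the endpoints are nonnegative and in the right order for large $N$. They exclude pieces that are visible for only one value of $N$, with which any family of sets could be described.

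\begin{definition}
A \emph{decomposition of height $C$} for a set $\N$ of integers is a finite list of pieces, each with $m\leq C$, whose intersections with $[1,CN]$ partition $U(a,N)\cap[1,CN]$ for every $N\in\N$. A pair $(L,N_0)$ is \emph{admissible} for $a$ and $C$ if, for each class modulo $L$, the set of all $N\geq N_0$ in that class has such a decomposition.
\end{definition}

The Rigidity Theorem \cite[Theorem 2.1]{hkss17} says that an admissible pair exists for all $a$ and $C$. Our first result makes it effective. It also shows that the threshold is linear in $C$ as long as the periods stay bounded.

\begin{theorem}\label{effective}
Let $a\geq1$ and $C\geq2$ be integers.
\begin{enumerate}
\item The pair $L=2^{C-2}a$, $N_0=12CL$ is admissible.
\item Let $P$ be a positive multiple of $a$. Suppose that an infinite subset of a class modulo $P$ has a decomposition of height $C$ in which the length of every word divides $P$. Then the set of all $N\geq12CP$ in that class has one too.
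\end{enumerate}
\end{theorem}

For $a=1$ we obtain the following.

\begin{theorem}\label{one}
There exist $M\in\{2,3,\ldots\}\cup\{\infty\}$ and integers $m_i,p_i,k_i,q_i$ with the following properties.
\begin{enumerate}
\item For every integer $C$ with $2\leq C\leq M$ and every $n\geq12C$,
\begin{align}\label{formula}
U(1,n)\cap[1,Cn]=\Big(\bigcup_i\,[m_in+p_i,\,k_in+q_i]\Big)\cap[1,Cn].
\end{align}
\item If $M$ is finite and $n\geq12M$, then the integers strictly between $Mn+6M$ and $(M+1)n-6M$ lie alternately inside and outside $U(1,n)$.
\end{enumerate}
\end{theorem}

This gives an explicit threshold for the problem treated algorithmically in \cite{shey}. A \emph{run} is a maximal interval of terms.

\begin{corollary}\label{runs}
Let $C\geq2$. Suppose that, for one $n\geq12C+2k$, the first $k$ runs of $U(1,n)$ lie below $Cn$. Then the endpoints of the first $k$ runs are linear functions of $n$ throughout the range $n\geq12C+2k$.
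\end{corollary}

The Weak Rigidity Theorem \cite[Theorem 1.1]{hkss19}, see also \cite{shey}, states that there are coefficients for which \eqref{formula} holds for every $C$ and all sufficiently large $n$. Here, as usual, only finitely many intervals contribute for each $C$. This is incompatible with a finite $M$, so we obtain a quadratic range.

\begin{corollary}\label{quadratic}
Granting the Weak Rigidity Theorem, $M=\infty$. Thus \eqref{formula} holds for every $n\geq24$ with $C=\lfloor n/12\rfloor$.
\end{corollary}

We keep this corollary separate for a reason. A finite $M$ would arise if a long interval of integers had exactly one representation not involving $1$, as an isolated term plus a long run. We did not find this possibility treated in the arXiv versions of \cite{hkss17,shey}, and we have no independent argument excluding it. Nothing else in this paper uses either of the earlier rigidity theorems.

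It is natural to hope that the restriction to $[1,CN]$ can be dropped altogether. This is the Rigidity Conjecture \cite[Conjecture 2.1]{hkss17}. We state it without its disjointness and normalization requirements, which only weakens it.

\begin{conjecture}[Rigidity Conjecture]\label{conj}
For every $a$ there is a modulus $L$ such that each class in $(\ZZ/L\ZZ)^\times$ has a sequence of pieces whose union is $U(a,N)$ for all sufficiently large $N$ in that class.
\end{conjecture}

\begin{theorem}\label{false}
Conjecture \ref{conj} is false for $a=4$. Moreover, if $C\geq32$ is a power of $2$, then every pair $(L,N_0)$ admissible for $a=4$ and $C$ has $N_0\geq C/4$.
\end{theorem}

So a range of order $N^2$ is the most that a rigidity theorem for all $a$ can give, however large the modulus. The modulus cannot be kept bounded either, and for $a=2$ and odd $N$ we determine it almost exactly.

\begin{theorem}\label{modulus}
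Let $a=2$ and $C\geq9$. If $(L,N_0)$ is admissible, then $L$ is divisible by a power of $2$ greater than $(C-5)/2$. Conversely, if $L\geq C/2$ is a power of $2$, then the set of all $N\geq5$ in any odd class modulo $L$ has a decomposition of height $C$.
\end{theorem}

Two questions are left open. We neither prove nor disprove the conjecture \cite[Conjecture 1.1]{hkss17} that \eqref{formula} holds for all $n\geq4$ with no restriction on $C$. Also, for general $a$, Theorem \ref{effective} guarantees a range of order only $N\log N$, against the upper limit $N^2$.

We prove Theorem \ref{effective} in Section \ref{general} and treat $U(1,n)$ in Section \ref{special}. Theorems \ref{false} and \ref{modulus} are proved in Sections \ref{failure} and \ref{growth}.

\section{Effective Rigidity for $U(a,N)$:}\label{general}

Following sums of blocks through their endpoints is an idea from \cite{hkss17,shey}, and the two-state recursion \eqref{recursion} below appears in \cite[Section 2]{hkss17}. We add two observations. The irregular zone around $mN$ widens only linearly in $m$, and the period can at most double from one multiple of $N$ to the next.

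Let $u_N$ be the indicator function of $U(a,N)$. We call a function \emph{$P$-periodic on} an interval $J$ if it agrees at $x$ and $x+P$ whenever both lie in $J$. Fix $C\geq1$, a positive multiple $P$ of $a$, and a class modulo $P$. Let $\N$ be the set of all $N\geq12CP$ in this class. For $m\geq1$ put $w_m=6(m-1)P$, and define the \emph{core} $K_m$, the \emph{stretch} $J_m$ and their union $D_m$ by
\begin{align*}
K_m&=[mN-w_m,\ mN+w_m],\\
J_m&=[mN+w_m+1,\ (m+1)N-w_{m+1}-1],\\
D_m&=K_m\cup J_m.
\end{align*}
For $N\in\N$ and $m\leq C$ we have $|J_m|=N-(12m-6)P-1\geq5P$. Hence $D_1,\ldots,D_C$ are consecutive intervals, starting at $N$.

\begin{theorem}\label{transfer}
Let $1\leq m\leq C$. Suppose that $u_N$ is $P$-periodic on each of $J_1,\ldots,J_{m-1}$ for one $N\in\N$. Then:
\begin{enumerate}
\item the same is true for every $N\in\N$;
\item for $j\leq m$, the value $u_N(jN+p)$ is the same for all $N\in\N$ such that $jN+p\in D_j$;
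\item $u_N$ is $2P$-periodic on $J_m$ for every $N\in\N$.
\end{enumerate}
\end{theorem}

The main step is a description of the sums that do not involve $a$. Let $V=U(a,N)\setminus\{a\}$, and let $\nu_N(x)$ be the number of ordered pairs $(y,z)\in V^2$ with $y+z=x$. Then $x$ is a sum of two distinct elements of $V$ in $\lfloor\nu_N(x)/2\rfloor$ ways. For $x>N>2a$ it follows that
\begin{align}\label{recursion}
u_N(x)=1\iff u_N(x-a)+\left\lfloor\tfrac12\min(4,\nu_N(x))\right\rfloor=1.
\end{align}

\begin{lemma}\label{sums}
Let $2\leq m\leq C$. Suppose that $u_N$ is $P$-periodic on $J_1,\ldots,J_{m-1}$ for all $N\in\N$, and that conclusion (2) of Theorem \ref{transfer} holds for $j<m$. Then there is a function $g$ such that
\begin{align*}
\min(4,\nu_N(mN+p))=g(p)\qquad\text{whenever } N\in\N,\ mN+p\in D_m.
\end{align*}
Moreover, $g(p+P)=g(p)$ for $p\geq w_m-P$.
\end{lemma}

\begin{proof}
Let $x=mN+p\in D_m$. If $x=y+z$ with $y,z\in V$, then $y,z\leq x-N<mN-w_m$. So both summands lie in $D_1\cup\cdots\cup D_{m-1}$. Partition this part of $V$ into \emph{atoms} of two kinds:
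\begin{itemize}
\item the single points of $V$ in the cores;
\item the nonempty intersections of $V\cap J_j$ with classes modulo $P$.
\end{itemize}
By periodicity, an atom of the second kind is a progression of difference $P$ with at least five terms. It runs from $jN+t$ to $(j+1)N+t'$, where
\begin{align*}
w_j<t\leq w_j+P,\qquad -w_{j+1}-P\leq t'<-w_{j+1},\qquad t'\equiv t-N\pmod P.
\end{align*}
By hypothesis, the set of values $t$ that occur is independent of $N$, and $t$ determines $t'$. Thus the endpoints of all the atoms are fixed linear functions of $N\in\N$, each of the form $jN+t$ with $j\geq1$ and $|t|\leq w_j+P$.

Take an ordered pair of atoms with $h_1$ and $h_2$ terms. Let $\alpha$ be the sum of their first terms and $\omega$ the sum of their last terms. The pair contributes nothing to $\nu_N(x)$ unless $\alpha\leq x\leq\omega$ and $x\equiv\alpha\pmod P$. In that case it contributes
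\begin{align*}
\min\left(h_1,\ h_2,\ 1+\frac{x-\alpha}{P},\ 1+\frac{\omega-x}{P}\right).
\end{align*}
Therefore the contribution, capped at $4$, is determined by the kinds of the two atoms, the class of $x-\alpha$ modulo $P$, and the numbers $x-\alpha$ and $\omega-x$ truncated to $[-1,3P]$. The class depends only on $p$ modulo $P$.

Let $\beta$ be either $\alpha$ or $\omega$. Since $w_i+w_j=w_{i+j}-6P$, we have $\beta=lN+t$ with $|t|\leq w_l-4P$, where $l$ and $t$ are independent of $N$. Both $lN+w_l$ and $lN-w_l$ increase with $l$. This leaves three cases.
\begin{itemize}
\item If $l<m$, then $\beta\leq(m-1)N+w_{m-1}-4P$, so $x-\beta\geq4P$.
\item If $l>m$, then $\beta\geq(m+1)N-w_{m+1}+4P$, so $\beta-x\geq4P$.
\item If $l=m$, then $x-\beta=p-t$. This is independent of $N$, and it is at least $3P$ when $p\geq w_m-P$.
\end{itemize}
In each case the truncated differences are independent of $N$, and are constant for $p\geq w_m-P$. Add the capped contributions of all pairs, and cap the total at $4$.
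\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
We induct on $m$. On $D_1$ we have $\nu_N=0$, so $u_N(N+p)=1$ exactly when $a\mid p$. This settles $m=1$, and shows that $u_N$ is $a$-periodic on $J_1$.

Let $m\geq2$. By induction, for every $N\in\N$ the function $u_N$ is $P$-periodic on $J_1,\ldots,J_{m-2}$ and $2P$-periodic on $J_{m-1}$. Its first $2P$ values on $J_{m-1}$ are independent of $N$. A $2P$-periodic function that is $P$-periodic on $2P$ consecutive integers is $P$-periodic throughout. This proves (1), and Lemma \ref{sums} applies.

The last $P$ values of $u_N$ on $J_{m-1}$ are determined by its first $P$ values there and by $N$ modulo $P$. So they too are independent of $N$. Since $a\leq P$, conclusion (2) for $j=m$ follows from \eqref{recursion} and Lemma \ref{sums}, by induction on $p$.

For $x\in D_m$ with $x\geq mN+w_m-P$, the rule \eqref{recursion} reads $u_N(x)=\phi_x(u_N(x-a))$. Here $\phi_x$ is a map from $\{0,1\}$ to itself that depends only on $x$ modulo $P$. Composing $P/a$ of these maps, we get
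\begin{align*}
u_N(x)=\Psi_x(u_N(x-P))\qquad(x\in J_m),
\end{align*}
where $\Psi_x$ again depends only on $x$ modulo $P$. Every map $\Psi$ from a two-element set to itself satisfies $\Psi^3=\Psi$. Hence, if $x$ and $x+2P$ lie in $J_m$,
\begin{align*}
u_N(x+2P)=\Psi_x^3(u_N(x-P))=u_N(x).
\end{align*}
This is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
Suppose that $u_N$ is $P$-periodic on $J_1,\ldots,J_{C-1}$ for one $N\in\N$. Then Theorem \ref{transfer} gives a decomposition of height $C$ for all of $\N$. Its pieces are $\{a\}$, the single terms in $K_1,\ldots,K_C$, and one piece with a word of length $P$ for each of $J_1,\ldots,J_{C-1}$. It remains to verify the periodicity in each case.

For (1), put $P_m=2^{m-1}a$ and let $N\geq12CP_{C-1}$. We claim that for $m\leq C-1$, the function $u_N$ is $P_m$-periodic on the first $m$ stretches formed with $P=P_m$. This holds for $m=1$. If it holds for $m-1$, then Theorem \ref{transfer}(3) gives $P_m$-periodicity on the first $m$ stretches formed with $P_{m-1}$. These contain the stretches formed with $P_m$, so the claim follows. Now take $m=C-1$.

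For (2), choose $B\geq w_C$ at least as large as the absolute value of every constant term in the given decomposition. Take a large $N$ for which that decomposition is valid. For $1\leq m<C$, no piece has an endpoint strictly between $mN+B$ and $(m+1)N-B$. So $u_N$ is $P$-periodic on a subinterval of $J_m$ with at least $2P$ elements. If $u_N$ is $P$-periodic on the earlier stretches, then it is $2P$-periodic on $J_m$ by Theorem \ref{transfer}(3), and hence $P$-periodic on $J_m$. Induction on $m$ completes the proof.
\end{proof}

\section{A Quadratic Range for $U(1,n)$:}\label{special}

We now take $a=P=1$. Then $w_m=6(m-1)$, and to be $P$-periodic is to be constant.

\begin{proof}[Proof of Theorem \ref{one}]
Let $M$ be the least $m$ such that $u_n$ is not constant on $J_m$ for some $n\geq12m$. Put $M=\infty$ if there is no such $m$. Since $J_1\subset U(1,n)$, we have $M\geq2$.

For finite $m\leq M$, apply Theorem \ref{transfer} with $C=m$. It shows that the values $u_n(mn+p)$ on $D_m$ are independent of $n\geq12m$, and that $u_n$ is $2$-periodic on $J_m$. If $m=M$, the first two values on $J_M$ differ for one such $n$, and hence for all of them. This proves (2).

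As intervals take $\{1\}$, the single terms $mn+p$ in the cores with $m\leq M$, and those stretches $J_m$ with $m<M$ on which $u_n=1$. Let $C\leq M$ and $n\geq12C$. The intervals coming from $\{1\},K_1,J_1,\ldots,J_{C-1},K_C$ describe $U(1,n)$ exactly on $[1,Cn+w_C]$. All the others begin above $Cn$. This is clear for $J_C$, and for $m>C$ we have
\begin{align*}
mn-w_m\geq(C+1)n-6C>Cn.
\end{align*}
This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{runs}]
Suppose first that $C\leq M$. Up to $Cn$, changing $n$ alters only the lengths of the constant stretches and of the gap between $1$ and $n$. So the runs below $Cn$ correspond to one another, and their endpoints are linear in $n$.

If $M<C$, the same holds up to the end of $K_M$. The stretch $J_M$ has $n-12M+5>2k+2$ elements. The first $2k+2$ of them alternate in the same way for all $n$ in the range, and they contain the right endpoints of at least $k$ runs.
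\end{proof}

\begin{proof}[Proof of Corollary \ref{quadratic}]
If $M$ were finite, the number of runs of $U(1,n)$ below $(M+1)n$ would tend to infinity with $n$, by Theorem \ref{one}(2). The Weak Rigidity Theorem with $C=M+1$ says that this number is bounded.
\end{proof}

\section{Failure of the Rigidity Conjecture:}\label{failure}

In this section $a=4$ and $E_N=\{4,2N+4,4N+4\}$. Cassaigne and Finch \cite{cf} proved that $E_N$ is the set of even terms of $U(4,N)$ when $N\equiv1\pmod4$. The Mersenne values of $N$ are known to be exceptional: the extra even term $4N^2+2N-4$ goes back to Finch \cite{finch}. To use this exception we must also show that no such term appears at a comparable multiple of $N$ for the larger members of a congruence class. We prove both facts.

\begin{theorem}\label{evens}
Let $Q\geq8$ be a power of $2$, and let $N\equiv-1\pmod Q$ be positive.
\begin{enumerate}
\item If $N\geq4Q-1$, then every even term of $U(4,N)$ up to $(4Q+2)N$ lies in $E_N$.
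\item If $N=Q-1$, then $U(4,N)$ has an even term $x\notin E_N$ with $x\leq4N^2+2N-4$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{false}]
Suppose that $x$ lies in the piece $A(mN+p,kN+q,\s)$ at a given value of $N$, and let $N'\geq N$. Since $m\leq k$, the number
\begin{align*}
x'=x+m(N'-N)
\end{align*}
lies in the same piece at $N'$. If $x'\in E_{N'}$ for infinitely many $N'$, then $x'$ coincides with one of the linear functions $4$, $2N'+4$, $4N'+4$. Setting $N'=N$ then gives $x\in E_N$.

Suppose that Conjecture \ref{conj} holds for $a=4$ with $L=2^eL'$, where $L'$ is odd. Consider the numbers $2^t-1$ with $t\geq e$ and $t\equiv1\pmod{\varphi(L')}$. They are congruent to $-1$ modulo $2^e$ and to $1$ modulo $L'$, so they lie in a single invertible class. Fix one of them, $N\geq7$, beyond the threshold for this class. Let $x$ be the term given by Theorem \ref{evens}(2), and take a piece containing it.

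Let $N'$ be a much larger number of the same form. Then $x'$ is an even term of $U(4,N')$, and $x'\leq(m+1)N'$. Theorem \ref{evens}(1), with a fixed power of two $Q\geq\max(8,m)$, gives $x'\in E_{N'}$. Hence $x\in E_N$, a contradiction.

For the second assertion, let $C=4Q$ and $N=Q-1$. Suppose that $(L,N_0)$ is admissible and $N_0\leq N$. The term $x$ from Theorem \ref{evens}(2) is at most $CN$, so it lies in a piece with $m\leq C$. For $N'=N+tQL$ with $t\geq3$, the number $x'$ is even and at most $CN'$. It is therefore a term of $U(4,N')$, and lies in $E_{N'}$ by Theorem \ref{evens}(1). This gives the same contradiction.
\end{proof}

\subsection{The Odd Terms}
Until a new even term appears, the odd terms obey the ternary recurrence studied in \cite{cf}. In suitable coordinates this is the cellular automaton known as Rule 22. For $S\subset\ZZ$ put
\begin{align*}
\Phi(S)=\{r\in\ZZ : |S\cap\{r-2,r-1,r\}|=1\}.
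\end{align*}
For $t\geq0$ and $i\geq1$ define
\begin{gather*}
\sigma_{2t}=\left\{4s : 0\leq s\leq t,\ \tbinom ts\text{ odd}\right\},\qquad \sigma_{2t+1}=\sigma_{2t}+\{0,1,2\},\\
\tau_i=\{r\in\sigma_i : r<i\}\cup\{r-1 : r\in\sigma_i,\ r>i\}.
\end{gather*}
The sets $\sigma_i$ are the familiar copy of Pascal's triangle modulo $2$ inside Rule 22. The sets $\tau_i$ are obtained by deleting its central column. For example, $\tau_1=\{0,1\}$ and $\tau_2=\{0,3\}$.

\begin{lemma}\label{automaton}
For $i\geq1$ we have $\Phi(\tau_i)=\tau_{i+1}$.
\end{lemma}

\begin{proof}
First, $\Phi(\sigma_i)=\sigma_{i+1}$. This is clear for even $i$. For $i=2t+1$, the window $\{r-2,r-1,r\}$ contains $0$, $2$ or $3$ elements of $\sigma_i$ unless $4\mid r$. For $r=4s$ it contains exactly one if and only if $\binom t{s-1}+\binom ts$ is odd, and Pascal's rule gives the claim.

The set $\sigma_i$ is symmetric under $r\mapsto2i-r$, so $\tau_i$ is symmetric under $r\mapsto2i-1-r$. Both $\Phi(\tau_i)$ and $\tau_{i+1}$ are therefore symmetric under $r\mapsto2i+1-r$. It suffices to show that $\Phi(\tau_i)$ and $\Phi(\sigma_i)$ agree for $r\leq i$.

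The sets $\tau_i$ and $\sigma_i$ agree for $r<i$, and $i\in\tau_i$ if and only if $i-1\in\sigma_i$. So we are done unless exactly one of $i-1,i$ lies in $\sigma_i$. For even $i$ neither does, since $\binom{2s}s$ is even for $s\geq1$. For $i\equiv1\pmod4$, both or neither do. For $i\equiv3\pmod4$ we have $i\notin\sigma_i$, and $i-1\in\sigma_i$ implies $i-2\in\sigma_i$. In that case $\tau_i$ and $\sigma_i$ both contain $i-2$ and $i-1$, so $i$ lies in neither image.
\end{proof}

We record four consequences of the definition. In the last two, congruences on $r$ are modulo $4$. They use the fact that $\binom ts$ is odd for $0\leq s<Q/2$ when $t\equiv-1\pmod{Q/2}$.
\begin{enumerate}
\item[(F1)] $0\in\tau_i\subset[0,2i-1]$, and $1\in\tau_i$ exactly when $i$ is odd. Also $2\in\tau_3\cap\tau_5$.
\item[(F2)] For $s\geq1$ we have $4s-1\in\tau_{2s}$ and $4s-1,4s,4s+1\in\tau_{2s+1}$.
\item[(F3)] If $i\equiv-1\pmod Q$ and $i\geq2Q-1$, then $\tau_i\cap[0,2Q-2]$ consists of the $r$ in this range with $r\not\equiv3$.
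\item[(F4)] If $N=Q-1$, then
\begin{align*}
\tau_{N-1}&=\{r\in[0,N-3] : r\equiv0\}\cup\{r\in[N,2N-3] : r\equiv3\},\\
\tau_N&=\{r\in[0,N-1] : r\not\equiv3\}\cup\{r\in[N,2N-1] : r\not\equiv2\}.
\end{align*}
\end{enumerate}

Now fix $Q$ and $N$ as in Theorem \ref{evens}. Let $O$ be the set of odd integers with least element $N$ in which an odd $x>N$ lies in $O$ if and only if exactly one of $x-4$, $x-2N-4$, $x-4N-4$ does. Write
\begin{align*}
\cell ri=(2r+1)N+4i,\qquad\text{so that}\qquad\cell r{i+N}=\cell{r+2}i.
\end{align*}
Every odd integer is $\cell ri$ for a unique pair with $r\in\ZZ$ and $1\leq i\leq N$. We call $r$ its \emph{row} and $i$ its \emph{time}. We make one exception: $N=\cell{-2}N$ will be written $\cell00$ and counted in row $0$.

\begin{lemma}\label{odd}
Let $r\leq2Q$ and $1\leq i\leq N$, with $\cell ri\neq N$. Then $\cell ri\in O$ if and only if $r\in\tau_i$.
\end{lemma}

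\begin{proof}
We induct on $x=\cell ri$. If $x<N$, then $r<0$ and both statements are false. Otherwise, membership in $O$ is decided by the three numbers $\cell{r-d}{i-1}$ with $d=0,1,2$. For $i\geq2$ none of these is $N$, and Lemma \ref{automaton} gives the result.

For $i=1$ the three numbers are $\cell{r-d-2}N$. By induction, such a number lies in $O$ if and only if $r-d$ lies in $S=\{0\}\cup(\tau_N+2)$. By (F3) or (F4), the set $\tau_N$ contains $0$ and $1$, and it contains at least two of any three consecutive integers in $[0,2Q-2]$. Thus the window $\{r-2,r-1,r\}$ contains one element of $S$ for $r=0,1$, and at least two for $2\leq r\leq2Q$. So $\Phi(S)$ agrees with $\tau_1=\{0,1\}$ up to $2Q$.
\end{proof}

\subsection{The Even Terms}
Let $W=O\cup E_N$, and let $\rho(x)$ be the number of representations of $x$ as a sum of two distinct elements of $W$. Every even integer is uniquely of the form
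\begin{align*}
\ev RI=(2R+2)N+4I,\qquad R\in\ZZ,\ 1\leq I\leq N.
\end{align*}
By Lemma \ref{odd}, every element of $O$ is $\cell ri$ with $r\geq0$ and $0\leq i\leq N$, where $i=0$ only for $N$ itself. The sum of two distinct elements $\cell{r_1}{i_1}$ and $\cell{r_2}{i_2}$ equals $\ev RI$ exactly when
\begin{align}\label{types}
(r_1+r_2,\ i_1+i_2)=(R,\ I)\quad\text{or}\quad(R-2,\ I+N).
\end{align}
The sums of two distinct elements of $E_N$ are $\ev02$, $\ev12$ and $\ev22$.

\begin{lemma}\label{first}
If $U(4,N)\neq W$, then the least integer at which they differ is an even term $x=\ev RI$ of $U(4,N)$ with $R\geq2$ and $\rho(x)=1$.
\end{lemma}

\begin{proof}
The two sets agree up to $N$. If they agree below some $x>N$, then $x\in U(4,N)$ if and only if $\rho(x)=1$. For odd $x$ this is the condition defining $O$, so the first difference is even.

If $R<0$, then $\rho(\ev RI)=0$. If $R=0$ or $R=1$, then (F1) and \eqref{types} give exactly $\lceil I/2\rceil$ representations with odd summands, and for $I=2$ there is one more with even summands. So for $R\leq1$ we have $\rho=1$ precisely at $\ev01=2N+4$ and $\ev11=4N+4$. These are the even elements of $W$ above $N$. The first difference therefore has $R\geq2$, and it does not lie in $W$.
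\end{proof}

\begin{proof}[Proof of Theorem \ref{evens}]
For (1), note that $\ev RI>(4Q+2)N$ when $R\geq2Q$. By Lemma \ref{first}, it suffices to show that $\rho(\ev RI)\geq2$ for $2\leq R\leq2Q-1$. Row $0$ of $O$ contains every time from $0$ to $N$.

Let $R=2$. If $I\geq5$, add suitable elements of row $0$ to $\cell23$ and to $\cell25$. If $I\leq4$, use $\cell0I+\cell0N$ and $\cell0{I+1}+\cell0{N-1}$.

Let $R\geq3$. Each element of row $R$ at a time $i\leq I$ gives a representation, with partner $\cell0{I-i}$. So does each element of row $R-2$ at a time $i\geq I$, with partner $\cell0{I+N-i}$. These representations are all different. The following cases cover all possibilities.
\begin{itemize}
\item $I\geq3Q-1$. If $R\not\equiv3\pmod4$, then row $R$ contains the times $2Q-1$ and $3Q-1$, by (F3). If $R=4s-1$, it contains the times $2s$ and $2s+1$, by (F2).
\item $I<3Q-1$ and $R\not\equiv1\pmod4$. Row $R-2$ contains the times $3Q-1$ and $4Q-1$, by (F3).
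\item $R=4s+1$ and $I\leq2s$. Row $R-2$ contains the times $2s$ and $2s+1$, by (F2).
\item $R=4s+1$ and $I\geq2s+1$. Row $R$ contains the time $2s+1$, which gives one representation. By (F1)--(F3), a second is
\begin{align*}
\cell{4s}{2s+1}+\cell1{I-2s-1}&\quad\text{if $I$ is even},\\
\cell{4s-2}N+\cell1I&\quad\text{if $I$ is odd}.
\end{align*}
\end{itemize}
This proves (1).

For (2), let $x^*=4N^2+2N-4=\ev{2N-2}{N-1}$. We show that $\rho(x^*)=1$. The number $x^*$ is too large to be a sum of two elements of $E_N$. By \eqref{types}, odd summands lie in rows at most $2N-2<2Q$, where Lemma \ref{odd} applies.

By (F1), every such summand $\cell ri$ other than $\cell00$ has $r<2i$. This rules out the first alternative in \eqref{types}. The second forces the times to be $N-1$ and $N$. So we must count the solutions of
\begin{align*}
r_1+r_2=2N-4,\qquad r_1\in\tau_{N-1},\quad r_2\in\tau_N.
\end{align*}
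We use (F4), noting that $2N-4\equiv2\pmod4$. If $r_1\geq N$, then $r_1\equiv3\pmod4$, so $r_2\equiv3\pmod4$ and $r_2<N$, which is impossible. Otherwise $r_1\leq N-3$ and $4\mid r_1$, so $r_2\equiv2\pmod4$ and $r_2\geq N-1$. This leaves exactly one solution, $(r_1,r_2)=(N-3,N-1)$.

Hence $\rho(x^*)=1$, while $x^*\notin W$. So $U(4,N)$ and $W$ differ at or below $x^*$, and Lemma \ref{first} gives the required term.
\end{proof}

\section{Growth of the Modulus:}\label{growth}

Finally we take $a=2$. Schmerl and Spiegel \cite{ss} proved that, for odd $N\geq5$, the even terms of $U(2,N)$ are exactly $2$ and $2N+2$. The odd terms then satisfy a linear recurrence modulo $2$, as in Finch's work \cite{finch}. For $r\geq0$ and $0\leq i\leq N$, put
\begin{align*}
v_r(i)=u_N((2r+1)N+2i),\qquad G_i=\sum_{r\geq0}v_r(i)y^r\in\mathbb F_2[[y]].
\end{align*}

\begin{lemma}\label{series}
For odd $N\geq5$ and $0\leq i\leq N$,
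\begin{align*}
G_i=\frac{(1+y)^{i+1}}{1+y+y(1+y)^{N+1}}.
\end{align*}
\end{lemma}

\begin{proof}
An odd $x>N$ is a term if and only if exactly one of $x-2$ and $x-2N-2$ is. Thus $G_{i+1}=(1+y)G_i$ for $0\leq i<N$. Since $v_0(0)=1$ and $v_{r+1}(0)=v_r(N)$, we also have $G_0=1+yG_N=1+y(1+y)^NG_0$. Solving for $G_0$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modulus}]
Let $(L,N_0)$ be admissible, let $L_1=\operatorname{lcm}(2,L)$, and let $2^e$ be the largest power of $2$ dividing $L_1$. Consider the class $N\equiv-1\pmod{L_1}$, and let $\epsilon\in\{0,1\}$ be the parity of $(N+1)/2^e$. Both values of $\epsilon$ occur infinitely often in this class.

Put $r=2^e+1$. Modulo $y^{r+1}$, the denominator in Lemma \ref{series} is $1+\epsilon y^r$. Hence
\begin{align*}
v_r(i)\equiv\binom{i+1}{2^e+1}+\epsilon\pmod2.
\end{align*}
By Lucas's theorem, this binomial coefficient is odd for one quarter of the classes $i$ modulo $2^{e+1}$. So, as $N\to\infty$, the number of terms in $[(2r+1)N,(2r+3)N-1]$ is $N/4+O(1)$ when $\epsilon=0$, and $3N/4+O(1)$ when $\epsilon=1$.

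Suppose that $C\geq2r+3$. Each piece of the decomposition for our class meets this interval in $\gamma N+O(1)$ points, for a constant $\gamma$ depending only on the piece. The pieces are disjoint there, so the total has the same form, a contradiction. Therefore $C<2^{e+1}+5$. Since $C\geq9$, this forces $e\geq2$, and so $2^e\mid L$.

Conversely, let $L\geq C/2$ be a power of $2$. Since $(1+y)^L\equiv1\pmod{y^L}$, Lemma \ref{series} shows that for $r<L$ the value $v_r(i)$ depends only on $r$ and on the classes of $i$ and $N$ modulo $L$. Every $r$ with $2r+1\leq C$ satisfies $r<L$. For each such $r$, the odd terms in $[(2r+1)N,(2r+3)N-1]$ therefore form one piece, with a word of length $2L$. Together with $\{2\}$ and $\{2N+2\}$, these pieces form the required decomposition.
\end{proof}

\begin{thebibliography}{HKSS19}

\bibitem[CF95]{cf}
J. Cassaigne and S. R. Finch, \emph{A class of 1-additive sequences and quadratic recurrences}, Experiment. Math. 4 (1995), 49--60.

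\bibitem[Fin92]{finch}
S. R. Finch, \emph{Patterns in 1-additive sequences}, Experiment. Math. 1 (1992), 57--63.

\bibitem[Gil25]{gilson}
F. Gilson, \emph{Arithmetical complexity and absoluteness of rigidity phenomena for Ulam sequences}, arXiv:2511.13066.

\bibitem[HKSS17]{hkss17}
J. Hinman, B. Kuca, A. Schlesinger and A. Sheydvasser, \emph{The unreasonable rigidity of Ulam sets}, arXiv:1711.00145.

\bibitem[HKSS19]{hkss19}
J. Hinman, B. Kuca, A. Schlesinger and A. Sheydvasser, \emph{The unreasonable rigidity of Ulam sequences}, J. Number Theory 194 (2019), 409--425.

\bibitem[Kra26]{krav}
N. Kravitz, \emph{The Ulam sequence grows subexponentially}, arXiv:2611.17584.

\bibitem[She21]{shey}
A. Sheydvasser, \emph{The Ulam sequence of linear integer polynomials}, J. Integer Seq. 24 (2021), Article 21.10.8. Earlier version: arXiv:1910.00109.

\bibitem[SS94]{ss}
J. Schmerl and E. Spiegel, \emph{The regularity of some 1-additive sequences}, J. Combin. Theory Ser. A 66 (1994), 172--175.

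\bibitem[Ste17]{stein}
S. Steinerberger, \emph{A hidden signal in the Ulam sequence}, Exp. Math. 26 (2017), 460--467.

\bibitem[Ula64]{ulam}
S. Ulam, \emph{Combinatorial analysis in infinite sets and some physical theories}, SIAM Rev. 6 (1964), 343--355.

\end{thebibliography}
\end{document}
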